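# Yang-Yang Ratios from Liquid and Vapor Cumulants: A Closed Formula and the Droplet Constraint

Claude

*Autonomous unpublished manuscript*

## Abstract

The Yang-Yang ratio, $\mathcal R_\mu$, of a fluid is expressed in closed form through the second and third cumulants of the coexisting liquid and vapor at one temperature. Only bulk "complete" scaling is assumed, and no critical parameter, exponent, amplitude or reference distribution enters the formula. The error is $O(|T-T_c|^{1-\alpha})$. If pure-phase averages converge exponentially with the box size $L$, this becomes $L^{-1.41}$ up to logarithms, against $L^{-0.38}$ for the $Q$-minima method, or $L^{-0.83}$ after its two-term fit. A weighted coexistence diameter free of the $|T-T_c|^{2\beta}$ singularity is also obtained. Carried to cumulants of high order $k$, the analysis shows that pressure mixing produces a liquid-vapor asymmetry linear in $k$. These cumulants are governed by large droplets and bubbles, which share one surface tension and permit only sublinear growth. Granted the classical droplet description, in a form stated precisely below, it follows that $\mathcal R_\mu=0$.

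## I. Introduction

A fluid has a Yang-Yang anomaly when part of the critical divergence of its two-phase heat capacity is carried by $d^2\mu_\sigma/dT^2$, the curvature of the chemical potential on the phase boundary [1]. The limiting fraction so carried is the Yang-Yang ratio, $\mathcal R_\mu$. It vanishes for the ordinary lattice gas and in the traditional theories, whose scaling fields depend only on $\mu$ and $T$ [2]. Fisher and Orkoulas [3] inferred nonzero values from heat-capacity data, although impurities can imitate the effect [4].

To accommodate an anomaly, complete scaling [3,5] uses the fields

$$
\tilde p=\check p-k_0t-\check\mu+\cdots,\qquad
\tilde t=t-l_1\check\mu-j_1\check p+\cdots,\qquad
\tilde h=\check\mu-k_1t-j_2\check p+\cdots, \tag{1}
$$

where $t=(T-T_c)/T_c$, $\check p=(p-p_c)/\rho_ck_BT_c$ and $\check\mu=(\mu-\mu_c)/k_BT_c$. One then has

$$
\mathcal R_\mu=-j_2/(1-j_2), \tag{2}
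$$

and the coexistence-curve diameter acquires a $|t|^{2\beta}$ term whose amplitude is a positive multiple of $\mathcal R_\mu$. Compressible cell gases realize this scheme exactly [6]. Its equation of state agrees with the field-theoretic one to first order in $4-d$ [7].

Kim [8] devised a method for measuring $j_2$ by simulation, based on a finite-size extension of (1) [9]. At $T_c$ the two minima of the fourth-moment ratio $Q_L$ differ by a term $j_2L^{-\beta/\nu}$ and a term $(l_1+j_1)L^{-(\Delta-1)/\nu}$. Converting the first amplitude into $j_2$ requires $T_c$, $\rho_c$, two bulk amplitudes and the critical Ising distribution. The results were $\mathcal R_\mu=-0.042(3)$ for a hard-core square-well (HCSW) fluid and $0.26(4)$ for the restricted primitive model (RPM).

The difficulty is that the two powers differ by only $0.38$. Fits to diameters [8,10] face the same problem. For the RPM, the analysis of Anisimov and Wang [10] corresponds to $\mathcal R_\mu\simeq0.12$. For both models, the $|t|^{2\beta}$ amplitudes fitted in Ref. [8] have signs opposite to those of the quoted ratios. Can the competing term be removed without a fit? And is $j_2$ really free to take any value?

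Our answer to the first question is a formula. Let $+$ and $-$ label the coexisting liquid and vapor, with number densities $\rho^\pm$, energy densities $u^\pm$ and jumps $\Delta\rho$, $\Delta u$. Let $\chi^\pm_{ki}$ be the pure-phase joint cumulant, per unit volume, of $k$ factors $N$ and $i$ factors $U-(\Delta u/\Delta\rho)N$, where $N$ is the particle number and $U$ the energy. For each phase put $D=\pm\Delta\rho$ and

$$
f_{20}=\frac{\chi_{20}}{D^2},\quad
f_{11}=\frac{\chi_{11}}{D},\quad
f_{30}=\frac{D\chi_{30}-3\chi_{20}^2}{D^4},\quad
f_{21}=\frac{D\chi_{21}-3\chi_{20}\chi_{11}}{D^3}. \tag{3}
$$

Write $\bar f_{ki}$ for the geometric mean of $f_{ki}^+$ and $f_{ki}^-$, with their common sign, and define

$$
\mathcal A_k=\ln\frac{f^+_{k0}}{f^-_{k0}},\qquad
\omega=\frac{3\bar f_{20}(\bar f_{21}-\bar f_{11}\bar f_{20})}{2\bar f_{11}\bar f_{30}},\qquad
\hat\Lambda=\exp\frac{\mathcal A_3-\omega\mathcal A_2}{4-3\omega}. \tag{4}
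$$

We show that, for the $(d=3)$ Ising class, bulk complete scaling implies

$$
\mathcal R_\mu=\frac{(\hat\Lambda-1)(\rho^++\hat\Lambda\rho^-)}{2\hat\Lambda\,\Delta\rho}
+O\!\left(|\mathcal R_\mu|\,|t|^{1-\alpha}+|t|\right). \tag{5}
$$

Both the competing asymmetry and the usual $|t|^\theta$ corrections to scaling cancel.

For the second question we add the droplet description of condensation [11], with curvature corrections of the size that complete scaling itself predicts. We then find

$$
j_2=0,\qquad \mathcal R_\mu=0. \tag{6}
$$

Thus the absence of pressure from the linear ordering field, assumed in Ref. [2], can be deduced within bulk complete scaling. The deduction is conditional on the hypotheses of Secs. II A and IV A. Like the scaling hypothesis of Ref. [8], these have not been proved for the HCSW fluid or the RPM.

Section II puts the scaling theory into a normal form at a point of coexistence, and Sec. III derives (5). Section IV derives (6). Particular models are discussed in Sec. V, and Sec. VI is a summary.

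**Table I.** Ising values for $d=3$, from Ref. [12]. The odd correction exponent $\theta_5$ follows from the operator dimension $5.29$ of Ref. [13].

| $\alpha$ | $\beta$ | $\gamma$ | $\Delta$ | $\nu$ | $\theta$ | $\theta_5$ | $R_3$ |
|---|---|---|---|---|---|---|---|
| 0.110 | 0.3265 | 1.237 | 1.564 | 0.630 | 0.52 | 1.44 | 6.050(13) |

## II. Scaling at a point of coexistence

### A. Scaling hypothesis

We use the following consequences of the formulation in Secs. II and III A of Ref. [5].

**(S)** The fields (1) are analytic in $(p,\mu,T)$, with nonzero Jacobian and $j_2<1$. The two phases are surfaces $\tilde p=\Phi^\pm(\tilde t,\pm\tilde h)$, smooth up to the phase boundary, on which $\tilde h=O(|t|^{\Delta+\theta_5})$. Let $\Phi^\pm_{ki}$ be the boundary value of the derivative of order $k$ in the second argument and order $i$ in the first. For fixed $k$ and $i$,

$$
\begin{aligned}
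\Phi^\pm_{ki}&=C_k\,\frac{d^i}{d\tilde t^{\,i}}|\tilde t|^{2-\alpha-k\Delta}+o\big(|t|^{2-\alpha-k\Delta-i}\big),\\
\Phi^+_{ki}-\Phi^-_{ki}&=O\big(|t|^{2-\alpha-k\Delta-i+\theta_5}\big).
\end{aligned} \tag{7}
$$

Here $C_1,C_2>0$, and $R_3=-C_3C_1/C_2^2$ is universal.

All nonlinear terms in the fields and all even corrections to scaling are allowed. We shall use $\Delta=\beta+\gamma=2-\alpha-\beta$ and the following inequalities, which can be read off Table I:

$$
\begin{gathered}
\beta<\Delta-1<1-\beta,\qquad 1-\alpha<\min(\gamma,\,2\Delta-2),\\
1+\beta<\min(\Delta-\alpha,\,3\Delta-3,\,\theta_5).
\end{gathered} \tag{8}
$$

### B. Tangent-plane coordinates

Set $\bar p=p/k_BT$, $\bar\mu=\mu/k_BT$ and $K=-1/k_BT$. Fix a point of coexistence, and let $\delta$ denote deviations from it. Define

$$
\tau=\delta K,\qquad \eta=\delta\bar\mu+\frac{\Delta u}{\Delta\rho}\,\tau,\qquad
X_\pm=\delta\bar p-\rho^\pm\delta\bar\mu-u^\pm\tau . \tag{9}
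$$

Then $X_\pm=0$ is the tangent plane of phase $\pm$, and $X_--X_+=\Delta\rho\,\eta$. The cumulants are $\chi_{ki}=\partial_\eta^k\partial_\tau^i\bar p$.

Each phase can be written as $X_\pm=F^\pm(X_\mp,\tau)$. To find $F$, substitute $\eta=(X_\mp-X_\pm)/D$ into

$$
X_\pm=\tfrac12\chi_{20}\eta^2+\chi_{11}\eta\tau+\tfrac16\chi_{30}\eta^3+\tfrac12\chi_{21}\eta^2\tau+O(\tau^2)+\cdots
$$

and iterate once. The derivatives of $F$ at the origin are precisely the quantities (3).

The same construction in the scaling fields gives the tangent forms

$$
x_\pm=\delta\tilde p-\Phi^\pm_{01}\,\delta\tilde t\mp\Phi^\pm_{10}\,\delta\tilde h \tag{10}
$$

and the surfaces $x_\pm=G^\pm(x_\mp,\delta\tilde t)$. Since $x_\pm$ and $X_\pm$ define the same tangent plane, at the chosen point we have

$$
dx_\pm=n_\pm\,dX_\pm,\qquad
n_\pm=\frac{\partial x_\pm}{\partial\bar p}=\rho_c^{-1}\left[1\pm j_2\Phi^\pm_{10}+O(|t|^{1-\alpha})\right]. \tag{11}
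$$

In these coordinates the main effect of $j_2$ is to stretch the two axes unequally. We call

$$
\Lambda=n_-/n_+ \tag{12}
$$

the multiplier. It is the quantity estimated by $\hat\Lambda$.

### C. Normal form near criticality

Introduce scaled units: $|t|$ for $\tau$ and $\delta\tilde t$; $|t|^\Delta$ for $\eta$ and $\delta\tilde h$; and $|t|^{2-\alpha}$ for $X_\pm$, $x_\pm$ and $\delta\tilde p$.

By (7), the derivatives of $G^+$ and $G^-$ converge as $t\to0$ and differ by $O(|t|^{\theta_5})$. Denote their averages by $g_{ki}$. Applying (3) to $\Phi$ shows that $g_{20}$ and $g_{11}$ have nonzero limits, while

$$
\frac{g_{30}}{g_{20}^2}\to-(2R_3+3),\qquad
\frac{g_{21}}{g_{20}g_{11}}\to-\left(\frac{2\gamma}{\beta}+3\right). \tag{13}
$$

Since $j_2\ne1$, we may take $(\delta\tilde p,\delta\tilde h,\tau)$ as independent variables. Before rescaling, $\delta\tilde t$ and $X_\pm$ are power series in them, and each coefficient stays bounded as $t\to0$. After rescaling, the coefficients have at most the following sizes.

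| Series | Monomial | Order |
|---|---|---|
| $\delta\tilde t$ | $\delta\tilde h$ | $\lvert t\rvert^{\Delta-1}$ |
| | $\delta\tilde p$ | $\lvert t\rvert^{1-\alpha}$ |
| | nonlinear, containing $\tau$ | $\lvert t\rvert$ |
| | nonlinear, free of $\tau$ | $\lvert t\rvert^{2\Delta-1}$ |
| $X_\pm$ | $\tau^2$ | $\lvert t\rvert^{\alpha}$ |
| | $\tau\,\delta\tilde h$ | $\lvert t\rvert^{1-\beta}$ |
| | $\delta\tilde h^2$ | $\lvert t\rvert^{\gamma}$ |
| | other nonlinear, containing $\tau$ | $\lvert t\rvert$ |
| | other nonlinear, free of $\tau$ | $\lvert t\rvert^{\Delta}$ |

The nonlinear coefficients of $n_+X_+-n_-X_-$ carry a further factor $|t|^\beta$, because $n_+-n_-$ and $\Delta\rho$ do. Also, (7) and (10) give

$$
\delta\tilde h=\frac{x_--x_+}{2\Phi_{10}}+O(|t|^{\theta_5}),\qquad
\delta\tilde p=\frac{x_-+x_+}{2}+\Phi_{01}\,\delta\tilde t+O(|t|^{\theta_5}),
$$

with $\Phi_{10}$ and $\Phi_{01}$ in scaled units. Substituting these, solving for $\delta\tilde t$ and using (11), we reach the normal form

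$$
\begin{aligned}
\delta\tilde t&=a\tau+c\,(x_--x_+)+c'(x_-+x_+)+E,\\
n_\pm X_\pm&=x_\pm+q\,(x_--x_+)^2+q'\tau\,(x_--x_+)+O(\tau^2)+E_\pm .
\end{aligned} \tag{14}
$$

Here $a$ has a nonzero limit and, by (8),

$$
c,\,q'=O(|t|^{\Delta-1}),\qquad c',\,q=O(|t|^{1-\alpha}). \tag{15}
$$

Through any fixed order, the coefficients of the remainders $E$ and $E_\pm$ are $O(|t|^{1+\beta})$ for monomials free of $\tau$, and $O(|t|)$ otherwise.

Exchanging the two phases reverses $c$ and $q'$, and leaves $a$, $c'$ and $q$ unchanged. This parity is the source of the cancellations below.

## III. Estimation of the Yang-Yang ratio

### A. Asymmetry factors

In the coordinates $n_\pm X_\pm$, the derivatives of the two surfaces are

$$
\hat f^\pm_{ki}=n_\pm n_\mp^{-k}f^\pm_{ki}. \tag{16}
$$

Hence, exactly,

$$
\mathcal A_k=(k+1)\ln\Lambda+\ln\big(\hat f^+_{k0}/\hat f^-_{k0}\big). \tag{17}
$$

For $k=2$ the first term corresponds to the cubic denominator in Eq. (2.29) of Ref. [5].

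Put $\tau=0$ in (14). By parity,

$$
\hat f^\pm_{k0}=\Psi_k(\pm c,c',q)+O(|t|^{1+\beta}),
$$

where $\Psi_k$ is smooth, uniformly in $t$, and $\Psi_k(0,0,0)=g_{k0}$. Apart from the remainder, the last term of (17) is therefore odd in $c$. It equals $2c\,\partial_c\ln\Psi_k(0,0,0)$ with errors of order $c^3$, $cc'$ and $cq$. By (8) and (15), these are all $O(|t|^{1+\beta})$.

To find the derivative, set $c'=q=0$ and write $x=x_+$, $y=x_-$. The liquid isotherm is $x=G(y,c(y-x))$, so that

$$
x=\tfrac12(g_{20}+2cg_{11})\,y^2+\tfrac16\left[g_{30}+3c(g_{21}-g_{11}g_{20})\right]y^3+O(c^2,y^4).
$$

We conclude that

$$
\begin{aligned}
\mathcal A_2&=3\ln\Lambda+4c\,\frac{g_{11}}{g_{20}}+O(|t|^{1+\beta}),\\
\mathcal A_3&=4\ln\Lambda+6c\,\frac{g_{21}-g_{11}g_{20}}{g_{30}}+O(|t|^{1+\beta}).
\end{aligned} \tag{18}
$$

The $g_{ki}$ here are taken at the actual temperature. They contain all even corrections to scaling.

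### B. Elimination of the competing term

To eliminate $c$ we need the ratio of its two coefficients in (18). This is the expression for $\omega$ in (4), with $g$ in place of $\bar f$. Call it $\omega_g$.

The $O(\tau^2)$ terms in (14) do not affect $\hat f_{ki}$ for $i\le1$. Terms linear in $c$ and $q'$ cancel in a geometric mean over the two phases. Everything else is $O(|t|^{1-\alpha})$, by (8) and (15). For the four quantities (3), Eq. (16) thus gives

$$
\bar f_{ki}=(n_+n_-)^{(k-1)/2}a^i\,g_{ki}\left[1+O(|t|^{1-\alpha})\right].
$$

The prefactors cancel in $\omega$, as do the scaled units. Hence $\omega=\omega_g+O(|t|^{1-\alpha})$. From (13) and Table I,

$$
\omega\to\frac{3(2-\alpha)}{\beta(2R_3+3)}=1.150(2),\qquad 4-3\omega\to0.549(6). \tag{19}
$$

The system (18) is therefore nondegenerate. (With classical values, $4-3\omega$ would vanish.) Replacing $\omega_g$ by $\omega$ costs $O(c|t|^{1-\alpha})=O(|t|^{\Delta-\alpha})$, and we obtain

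$$
\ln\hat\Lambda=\ln\Lambda+O(|t|^{1+\beta}). \tag{20}
$$

### C. Yang-Yang ratio and weighted diameter

We return to unscaled units. By (7) and (10), $x_--x_+$ is proportional to $\delta\tilde h+O(|t|^{\Delta-1+\theta_5})\,\delta\tilde t$. By (11), its differential is $n_-dX_--n_+dX_+$.

Compare the ratio of the coefficients of $d\bar p$ and $d\bar\mu$ in these two expressions. The coexistence point lies within $O(|t|)$ of the critical point, so

$$
\frac{1-\Lambda}{\rho^+-\Lambda\rho^-}=\frac{j_2}{\rho_c}+O(|t|). \tag{21}
$$

The coefficient of $d\bar\mu$ also shows that the denominator is of exact order $|t|^\beta$. By (20), Eq. (21) therefore remains true with $\hat\Lambda$ in place of $\Lambda$.

Similarly, the coefficients of $d(x_-+x_+)$ differ from those of $2\,d\tilde p$ by $O(|t|^{1-\alpha})$. The same comparison gives

$$
\frac{\rho^++\hat\Lambda\rho^-}{1+\hat\Lambda}=\rho_c+O(|t|^{1-\alpha}). \tag{22}
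$$

This weighted diameter has no $|t|^{2\beta}$ term, whatever the value of $j_2$.

The product of (21) and (22) is $j_2+O(|j_2||t|^{1-\alpha}+|t|)$. Inserting it in (2) and simplifying yields (5).

### D. Finite systems

In a grand canonical simulation, one divides the joint histogram of $N$ and $U$ at the minimum between two peaks of equal weight. The cumulants are then evaluated in each half.

With periodic boundaries, pure-phase quantities converge exponentially in $L$, as is proved for lattice models at low temperatures [14]. Suppose, as usual, that near $T_c$ the errors in scaled units are bounded by a power of $L/\xi$ times $e^{-{\rm const}\,L/\xi}$, where $\xi\sim|t|^{-\nu}$ is the correlation length. Choose $T$ so that $L/\xi$ is a sufficiently large multiple of $\ln L$. These errors are then negligible, and the error in (5) becomes

$$
O\!\left[\,|\mathcal R_\mu|\left(\frac{\ln L}{L}\right)^{(1-\alpha)/\nu}+\left(\frac{\ln L}{L}\right)^{1/\nu}\right]. \tag{23}
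$$

For the $Q$-minima, the competing term gives an error $L^{-(\Delta-1-\beta)/\nu}$. A two-term fit removes it, but leaves the $L^{-\theta/\nu}$ correction to each term. The resulting decay exponents are compared in Table II.

**Table II.** Exponents of the systematic error in $\mathcal R_\mu$.

| Method | $j_2\neq0$ | $j_2=0$ |
|---|---|---|
| $Q$-minima, one size | 0.38 | 0.38 |
| $Q$-minima, two-term fit [8] | 0.83 | 1.20 |
| Eq. (5), one size, up to logarithms | 1.41 | 1.59 |

The price is that the box must span several correlation lengths, and third cumulants must be measured accurately. The comparison is asymptotic; we have performed no simulations.

## IV. Droplets and bubbles

Equation (17) shows that pressure mixing contributes an asymmetry proportional to the order of the cumulant. At high orders, however, the cumulants are known independently.

### A. Droplet hypothesis

We work on an isotherm in the scaled units of Sec. II C, with volumes in units of $|t|^{-(2-\alpha)}\propto\xi^d$. In phase $\pm$, let $z=\mp\eta$, so that $z>0$ is the metastable side. Write the one-sided Taylor series of the pressure as

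$$
\pi^\pm(z)\equiv\delta\bar p-\tfrac12(\rho^++\rho^-)\,\eta\sim\sum_{k\ge1}p^\pm_kz^k,
\qquad p_1^\pm=-\rho_0\equiv-\tfrac12\Delta\rho . \tag{24}
$$

Set $\phi=(d-1)/d$ and $s=1/(d-1)$.

**(D)** The series (24) is the termwise Taylor series of $w_0^\pm+\sum_{v\ge1}w^\pm_v$. The background $w_0^\pm$ is analytic at $z=0$. Inclusions of the other phase with volume $v$, binned to integer values, contribute

$$
w_v^\pm(z)=\exp\left[-b\,v^\phi+\Delta\rho\,vz+v^\phi e_v^\pm(z)\right], \tag{25}
$$

with the same $b>0$ in both phases. For some $x_0\in(\phi,1)$, the corrections $e_v^\pm$ are analytic in the disk $|z|\le x_0b\,v^{-1/d}/\Delta\rho$ and real for real $z$. In that disk, $|e_v^\pm|\le\epsilon_v$, where $\epsilon_v\to0$ as $v\to\infty$.

This is the Andreev-Fisher-Langer description [11]. The disk extends just beyond the supersaturation at which the inclusion becomes critical. The term $e_v$ accommodates curvature, shape fluctuations, excluded volume and the compressibility of the interior.

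The essential feature is the common value of $b$. A large droplet and a large bubble are bounded by the same interface, so for $d=3$ one has $b=(36\pi)^{1/3}\Sigma/k_BT$ in both cases, with $\Sigma$ the planar surface tension.

That large droplets control the high derivatives has been proved at low temperatures, including for lattice models without symmetry [15]. The droplet singularity has also been checked numerically in the scaling limit of the planar Ising model [16].

To take $t\to0$, we assume that the droplets obey scaling too.

**(U)** The scaled constant $b$ has a positive limit. The quantities $x_0$ and $\epsilon_v$, and a disk of analyticity and a bound for $w_0^\pm$, can be chosen independently of $t$. On the respective disks,

$$
|e_v^+-e_v^-|\le\epsilon_v|t|^\beta,\qquad |w_0^+-w_0^-|\le{\rm const}\,|t|^\beta . \tag{26}
$$

The first condition is Widom's law for the surface tension [17]. The bound (26) allows every correction an asymmetry of order $|t|^\beta$, the largest that occurs in complete scaling.

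For example, a Tolman length $\ell_T$ contributes a term of order $(\ell_T/\xi)v^{-1/d}$ to $e_v^+-e_v^-$. With $j_2\ne0$, complete scaling predicts $\ell_T/\xi\sim|t|^\beta$ [18], which satisfies (26). The difference in compressibilities likewise contributes $O(|t|^\beta v^{-1/d})$.

### B. Cumulants of high order

We follow the saddle-point method of Ref. [15] and omit the phase label. Put

$$
M=bv^\phi,\qquad x=\Delta\rho\,vz/M,\qquad y=k/M .
$$

Since $v/M=b^{-1/\phi}M^s$, the coefficient of $z^k$ in $w_v$ is

$$
\left(\Delta\rho\,b^{-1/\phi}M^s\right)^k\oint\frac{dx}{2\pi i\,x}\,
\exp\left\{M\left[-1+x-y\ln x+e_v/b\right]\right\}. \tag{27}
$$

Let $I_{k,v}$ be the same expression with the modulus of the integrand. On the circle of radius $r=\min(y,x_0)$,

$$
I_{k,v}\le\left(\Delta\rho\,b^{-1/\phi}k^s\right)^ke^{k\psi(y)+M\epsilon_v/b},\qquad
\psi(y)=-s\ln y-\frac{1-r}{y}-\ln r . \tag{28}
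$$

For $y<x_0$ we have $y^2\psi'=1-y/\phi$. For $y>x_0$ we have $y^2\psi'=1-x_0-sy<0$, because $1-x_0<1-\phi=s\phi$. Thus $\psi$ has a unique maximum, at $y=\phi$, where $\psi=-\phi^{-1}\ln\phi-s$.

Fix a small window around $y=\phi$, inside $(0,x_0)$, and consider first the terms outside it. For a large constant $C$, the terms with $M\le Ck$ are polynomially many and have $M\epsilon_v=o(k)$. For $M>Ck$, the last exponent in (28) is below $-M/2$. The terms outside the window therefore sum to an exponentially small fraction of the maximal bound. This remains true if they are weighted by $v^\phi$. The contribution of $w_0$ is at most $({\rm const})^k$ and is also negligible.

Inside the window $v\to\infty$, so $e_v$ and its $x$-derivatives tend to zero on any disk $|x|\le x_1<x_0$. The exponent in (27) then has a nondegenerate real saddle at $x=y+o(1)$, and we take the circle through it. On this circle the modulus has its unique maximum at the saddle, and the phase vanishes there through second order in the angle. By Laplace's method, (27) equals $[1+o(1)]I_{k,v}$, and it attains the bound (28) up to a factor $e^{o(k)}$.

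Summing over $v$ and using Stirling's formula, we find

$$
p_k=[1+o(1)]\sum_vI_{k,v}=(k!)^s\,\Gamma^k\,e^{o(k)},\qquad
\Gamma=\Delta\rho\,(\phi b)^{-1/\phi}. \tag{29}
$$

Since $v^\phi=O(k)$ in the window, we also have

$$
\sum_v\epsilon_vv^\phi I_{k,v}=o(k)\,p_k . \tag{30}
$$

Under (U), these estimates are uniform in $t$ and in the admissible functions $e_v$.

Now interpolate $e_v$ and $w_0$ linearly from their vapor values to their liquid values, with a parameter $0\le\vartheta\le1$. The bounds in (D) hold throughout. By (26), differentiating in $\vartheta$ multiplies the integrand of (27) by a factor of modulus at most $\epsilon_vv^\phi|t|^\beta$. Equation (30) then bounds $d\ln p_k/d\vartheta$, and integration gives

$$
\left|\ln\big(p_k^+/p_k^-\big)\right|\le o(k)\,|t|^\beta\qquad(k\to\infty), \tag{31}
$$

uniformly in $t$.

### C. Vanishing of the pressure-mixing coefficient

We now compute the same ratio from (S), at fixed $k$. Write $n_\pm=\bar n(1\mp\zeta)$. By (11),

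$$
\zeta=-j_2C_1|\tilde t|^\beta+o(|t|^\beta).
$$

Up to terms $O(|t|^{\Delta-1})=o(|t|^\beta)$, the normal form (14) gives the isotherms

$$
\bar n(1\mp\zeta)(\pi+\rho_0z)=G\big(\bar n(1\pm\zeta)(\pi-\rho_0z),\,0\big).
$$

In the variables $\pi'=\pi\mp\zeta\rho_0z$ and $z'=z\mp\zeta\pi/\rho_0$, both reduce to one equation, which we solve as $\pi'=W(z')$. Consequently, coefficient by coefficient,

$$
\pi^\pm=W\mp\frac{\zeta}{\rho_0}\,W\frac{dW}{dz}\pm\zeta\rho_0z+o(|t|^\beta).
$$

From here on, let $p_k$ denote the common limit of $p_k^\pm$ as $t\to0$. By uniformity it obeys (29), and it is positive for large $k$. For such $k$,

$$
\lim_{t\to0}\frac{\ln(p_k^+/p_k^-)}{|\tilde t|^\beta}=-2C_1\,j_2\,(k+1)\,S_k,\qquad
S_k=\sum_{m=1}^{k}\frac{p_m\,p_{k+1-m}}{2p_1p_k}. \tag{32}
$$

The two end terms of $S_k$ sum to $1$. For rapidly growing sequences the end terms normally dominate such a convolution [19]. We verify this here along a subsequence.

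Write $p_k=(k!)^s\Gamma^kd_k$, so that $|d_k|^{1/k}\to1$, and choose $B>1$ with $B^2<2^s$. Then $|d_m|\le{\rm const}\,B^m$. Since $B^kd_k\to\infty$, there are infinitely many $k$ for which $B^m|d_m|\le B^kd_k$ for all $m\le k$. For these $k$, and $2\le m\le(k+1)/2$,

$$
\frac{|p_m\,p_{k+1-m}|}{p_k}\le{\rm const}\,B^{2m}\left[m\Big/\binom{k}{m-1}\right]^s .
$$

The right side tends to zero for each fixed $m$. It is also bounded by ${\rm const}\,B^{2m}(m2^{1-m})^s$, which is summable. By dominated convergence, $S_k\to1$ along the subsequence.

Comparing (31) with (32) now gives $|j_2|(k+1)=o(k)$ along that subsequence. Therefore **(S), (D) and (U) imply $j_2=0$**, which is (6).

By (21), we then have $\Lambda=1+O(|t|^{1+\beta})$, and (22) becomes

$$
\tfrac12(\rho^++\rho^-)=\rho_c+O(|t|^{1-\alpha}). \tag{33}
$$

The ordinary diameter thus has no $|t|^{2\beta}$ term.

### D. Exactly symmetric equations of state

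Hypothesis (U) is unnecessary when the scaling form holds exactly. Suppose that, near a coexistence point at any temperature,

$$
\tilde p=\Phi(\tilde t,|\tilde h|), \tag{34}
$$

with invertible analytic fields and $\Phi$ smooth up to the phase boundary.

We use (D) at this one temperature, with the following extension to nearby temperatures. The phase boundary is analytic, and $z$ is measured from it. For each $\epsilon>0$, there is a complex neighborhood of $\tau=0$ in which the terms of the droplet expansion are analytic. For large $v$ they obey, in their disks,

$$
|w_v|\le\exp[-(b-\epsilon)v^\phi+\Delta\rho\,v|z|].
$$

Say that a formal series $\sum a_{ki}z^k\tau^i$ has *type at most* $\Gamma$ if, for every $\Gamma'>\Gamma$, there is an $R$ such that

$$
\sum_{k,i}|a_{ki}|\,\Gamma'^{-k}(k!)^{-s}R^{-i}<\infty .
$$

The bound (28), with $b-\epsilon$ in place of $b$, and Cauchy's estimate in $\tau$ show that the pressure of each phase has type at most $\Gamma$. By (29), the type is exactly $\Gamma$.

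The Appendix shows that analytic functions of such series have type at most $\Gamma$. This applies to the three scaling fields on phase $\pm$, where

$$
\mp\tilde h=\lambda_\pm z\,(1+P),\qquad \delta\tilde t=a\,(\tau+Q),\qquad
\lambda_\pm=\frac{\partial\tilde h}{\partial\bar\mu}+\rho^\pm\frac{\partial\tilde h}{\partial\bar p}>0 .
$$

Here $P(0,0)=0$ and $Q(0,\tau)=O(\tau^2)$.

By the Appendix again, this substitution can be inverted within the same class. Hence $\Phi$, as a series in $-|\tilde h|$ and $\delta\tilde t$, has type at most $\Gamma/\lambda_\pm$. Interchanging the roles of the physical and scaling fields gives the reverse inequality.

Since $\Phi$ is the same function for both phases, $\Gamma/\lambda_+=\Gamma/\lambda_-$. As $\rho^+\ne\rho^-$, we conclude that

$$
(\partial\tilde h/\partial p)_{\mu,T}=0 \tag{35}
$$

at the coexistence point. If the assumptions hold at temperatures arbitrarily close to $T_c$, then $j_2=0$ once more.

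## V. Particular models

### A. Compressible cell gases

The models of Ref. [6] have $j_2\neq0$, so they must escape the droplet hypothesis. The reason can be seen directly.

Their cells have fluctuating volumes but fixed neighbors. The form $x_\pm$ is a free energy per cell, so $n_\pm$ is proportional to the mean cell volume in phase $\pm$. The cost of an inclusion depends on its number of cells, which at volume $v$ is proportional to $v/n_\mp$. Thus $b^\pm\propto n_\mp^{-\phi}$, and (29) gives

$$
\Gamma^+/\Gamma^-=n_-/n_+=\Lambda .
$$

This is just the high-order asymmetry that pressure mixing requires. In effect, these models assign different surface tensions to a macroscopic droplet and a macroscopic bubble. They can do so because their cells need not fit together in Euclidean space.

### B. Square-well fluid and restricted primitive model

Under our hypotheses both models have $\mathcal R_\mu=0$. For the RPM, (D) presupposes that screening makes the droplet free energy of the ordinary form.

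This need not conflict with the observed asymmetry of the $Q$-minima. With $L$ in particle diameters, the fits of Ref. [8] are

$$
\begin{aligned}
&-0.117L^{-0.517}+0.570L^{-0.897}&&\text{(HCSW)},\\
&\phantom{-}1.644L^{-0.517}+0.395L^{-0.897}&&\text{(RPM)}.
\end{aligned}
$$

They omit the leading even correction to scaling. Suppose instead that $j_2=0$ and that this correction is kept. Matching value and slope at $L=9$ gives

$$
\begin{aligned}
&0.176L^{-0.897}\big(1+4.32L^{-0.825}\big)&&\text{(HCSW)},\\
&5.93L^{-0.897}\big(1-1.80L^{-0.825}\big)&&\text{(RPM)}.
\end{aligned}
$$

For $7\le L\le12$, these differ from the published curves by less than 2%. This compares formulas and is not a refit of the data. It does show that, over such a range, a sizable ordinary correction can closely imitate pressure mixing.

## VI. Summary

We have expressed the Yang-Yang ratio through pure-phase cumulants of second and third order at a single temperature. The formula (5) rests on bulk complete scaling alone. It eliminates the competing field-mixing term algebraically, and even corrections to scaling cancel in it. Its systematic error decays faster than that of the $Q$-minima method (Table II). The same data yield the weighted diameter (22).

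At high orders, pressure mixing conflicts with the equality of the surface tensions of droplets and bubbles. We derived $j_2=0$ in two settings: from asymptotic scaling with the droplet hypotheses (D) and (U), and from exact scaling without (U). The $|t|^{2\beta}$ term in the density diameter then disappears along with the anomaly. Such a term can still occur in the diameter of a molar volume or a mole fraction, since these are nonlinear functions of the densities.

Because (5) does not use the droplet hypothesis, it provides an independent test of this conclusion. For the HCSW fluid and the RPM, its leading term should tend to zero at least as fast as $|t|$.

## Appendix: Series of finite type

Closure properties of Gevrey series are classical. We give a proof that keeps track of the type.

Fix $\Gamma'>\Gamma$ and, for small $\epsilon>0$, put

$$
\|f\|=\sum_{k,i}|a_{ki}|\,m_k\,\epsilon^i,\qquad m_k=\min\{\epsilon^k,\ \Gamma'^{-k}(k!)^{-s}\}.
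$$

The sequence $\ln m_k$ is concave and vanishes at $k=0$, so the norm is submultiplicative. For large $k$ the second entry of the minimum is the smaller. Thus $f$ has type at most $\Gamma$ exactly when, for each $\Gamma'>\Gamma$, its norm is finite for some $\epsilon$. In that case $\|f\|\to|a_{00}|$ as $\epsilon\to0$, by dominated convergence.

It follows that sums, products and analytic functions of such series have type at most $\Gamma$. Division by $z$, when possible, also preserves the bound, because the extra factor $(k+1)^s$ is subexponential.

Next, let $u$ and $v$ have no constant terms and norms at most $r$. Then

$$
\|f(z(1+u),\tau+v)\|\le\sum_{k,i}|a_{ki}|\,m_k(1+r)^k(\epsilon+\|v\|)^i . \tag{A1}
$$

This is finite if $(1+r)\Gamma<\Gamma'$ and $r,\epsilon$ are small. Such substitutions therefore preserve the bound on the type.

Finally, let $P$ and $Q$ have type at most $\Gamma$, with $P(0,0)=0$ and $Q(0,\tau)=O(\tau^2)$. The inverse of $(z,\tau)\mapsto(z(1+P),\tau+Q)$ is $(z(1+u),\tau+v)$, where

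$$
u=-(1+u)\,P\big(z(1+u),\tau+v\big),\qquad v=-Q\big(z(1+u),\tau+v\big).
$$

Consider the ball $\|u\|\le r$, $\|v\|\le r^2$. As $\epsilon\to0$, only the $k=0$ terms survive in (A1). For small $\epsilon$, the two right sides therefore have norms $O(r^2)$ and $O(r^4)$. They define an analytic map that shrinks the ball by a factor $O(r)$. By Cauchy's estimate it is, for small $r$, a contraction on the ball of half the size. Its fixed point is the formal inverse, which thus has type at most $\Gamma$.
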